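\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{Obstructions to the Kazdan-Warner equation on every closed Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the sign of the prescribed function $h$ guarantees a solution of
\[
-\Delta u=he^u-\rho
\]
on a closed Riemann surface of unit area. On every such surface and for every integer $m_0\ge1$, we find an open set of smooth \emph{positive} functions $h$ for which there is no solution at $\rho=8\pi,16\pi,\dots,8\pi m_0$. On the flat square torus one can take
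\[
h=\left(\eps+\sin^2\pi x+\sin^2\pi y\right)^{-1}
\]
with $\eps$ small. Thus the assumption $\rho\notin8\pi\mathbb N$ in the existence theorems of Chen-Lin and Djadli cannot be dropped on any surface. For nondegenerate functions with a high peak, which may change sign, we give a necessary and sufficient condition for solvability at $\rho=8\pi$. Finally, in positive genus we determine all pairs $(\Omega,\rho)$ for which the equation is solvable for every $h$ with regular zero set and $\{h>0\}=\Omega$. This happens exactly when $\rho\notin8\pi\mathbb N$ and, if $\Omega$ consists of $N$ disks, $\rho<8\pi N$.
\end{abstract}

\begin{keyword}
Kazdan-Warner equation \sep mean field equation \sep sign-changing prescribed function \sep nonexistence
\MSC[2020] 35B33 \sep 35J61 \sep 58J05
\end{keyword}

\end{frontmatter}

\section{Introduction}

Throughout, $\Sigma$ is a closed connected Riemann surface with a smooth conformal metric of area one and Gaussian curvature $K$. To a number $\rho>0$ and a smooth function $h$ one associates the functional
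\[
J_\rho(u)=\frac1{2\rho}\int_\Sigma|\nabla u|^2+\int_\Sigma u-\ln\int_\Sigma he^u,
\]
defined for those $u\in H^1(\Sigma)$ with $\int_\Sigma he^u>0$. Up to additive constants, its critical points are the solutions of
\begin{equation}\label{KW}
-\Delta u=he^u-\rho .
\end{equation}

Integrating \eqref{KW} shows that $h$ must be positive somewhere. Kazdan and Warner \cite{KW} proved that this condition is sufficient when $\rho<8\pi$. They also proved that it is not sufficient on the round sphere at $\rho=8\pi$, where \eqref{KW} is the Nirenberg problem. To decide which $h$ are admissible at $\rho=8\pi$ on a general surface is known as the Kazdan-Warner problem. Sufficient conditions were found by Ding, Jost, Li and Wang \cite{DJLW} and Nolasco and Tarantello \cite{NT} for positive $h$, and by Sun and Zhu \cite{SZ} for sign-changing $h$. When $\rho\notin8\pi\mathbb N$, every positive $h$ is admissible, by Chen and Lin \cite{CL03} in positive genus and by Djadli \cite{Dj} in general. De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} extended this to sign-changing $h$ under a topological assumption on $\{h>0\}$. At the values $8\pi m$, degree theory and Morse theory give further sufficient conditions \cite{CL03,AB}. The nonexistence results known to us rely on special structure: conformal vector fields on the sphere \cite{KW,ChenLi,DL}, or elliptic functions on particular tori, for functions $h$ that vanish at a point \cite{LW,CKL}. We know of no earlier example of a positive $h$ on a surface of positive genus for which \eqref{KW} has no solution.

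We show here that obstructions occur on every surface and at every multiple of $8\pi$. Let $G$ be the Green function and $A$ its regular part:
\[
-\Delta G(\cdot,y)=\delta_y-1,\qquad\int_\Sigma G(\cdot,y)=0,\qquad 8\pi G(x,y)=-4\ln d(x,y)+A(y)+o(1)\quad(x\to y).
\]
Where $h>0$, put $\nu_\rho[h]=\Delta\ln h+\rho-2K$. For $x=(x_1,\dots,x_m)$ with distinct entries in $\{h>0\}$, define as in \cite{CL02}
\begin{gather*}
F_m(x)=\sum_i\Big(\ln h+\frac A2\Big)(x_i)+8\pi\sum_{i<j}G(x_i,x_j),\\
w_i(x)=h(x_i)\exp\Big(A(x_i)+8\pi\sum_{j\ne i}G(x_i,x_j)\Big),\qquad
\ell_m(x)=\sum_iw_i(x)\,\nu_{8\pi m}[h](x_i).
\end{gather*}
Fix a point $p$, a number $\beta\ge1$, and a smooth function $s\ge0$ that vanishes only at $p$ and has positive definite Hessian there. For a smooth function $V$ with $V(p)>0$, set
\begin{equation}\label{peak}
h_\eps=V\,(s+\eps)^{-\beta}\quad(\eps\ge0),\qquad\Omega=\{V>0\}.
\end{equation}
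For small $\eps>0$ the function $h_\eps$ is smooth and has a high peak near $p$, while $h_0$ has a pole at $p$.

\begin{theorem}\label{thm:obs}
Suppose that $0$ is a regular value of $V$ (for example, $V>0$), and form $F_m$ and $\ell_m$ with $h=h_0$. Assume that $\ell_m>0$ at every critical point of $F_m$ with entries in $\Omega\setminus\{p\}$. Then there is $\eps_0>0$ such that \eqref{KW} has no solution for $\rho=8\pi m$, $h=h_\eps$ and $0<\eps<\eps_0$. This remains true, with the same $\eps_0$, for all smooth functions in a $C^3$ neighborhood of $V$.
\end{theorem}

The function $s=e^{-4\pi G(\cdot,p)}$ is allowed in \eqref{peak}, and with $V=1$ it gives $\Delta\ln h_0=4\pi\beta$. On the flat torus $\mathbb R^2/\mathbb Z^2$, the choice $s=\sin^2\pi x+\sin^2\pi y$, $V=1$, $\beta=1$ gives $\Delta\ln h_0=8\pi^2s^{-2}\sin^2\pi x\sin^2\pi y\ge0$. This leads to explicit examples.

\begin{cor}\label{cor}
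For every $\Sigma$ and every $m_0\ge1$, there is a nonempty $C^3$-open set of smooth positive functions $h$ for which \eqref{KW} has no solution at any of $\rho=8\pi,16\pi,\dots,8\pi m_0$. For small $\eps>0$ one may take
\[
h=\big(\eps+e^{-4\pi G(\cdot,p)}\big)^{-\beta},\qquad\beta\ge1,\quad 2\pi\beta+4\pi>\max_\Sigma K,
\]
or, on the flat torus $\mathbb R^2/\mathbb Z^2$, the function $h=(\eps+\sin^2\pi x+\sin^2\pi y)^{-1}$.
\end{cor}

At $\rho=8\pi$ the converse of Theorem \ref{thm:obs} also holds. This solves the Kazdan-Warner problem for nondegenerate functions with a high peak.

\begin{theorem}\label{thm:iff}
Suppose that $0$ is a regular value of $V$, that the critical points of $2\ln h_0+A$ in $\Omega\setminus\{p\}$ are nondegenerate, and that $\Delta\ln h_0+8\pi-2K$ does not vanish at any of them. Let $\mathfrak n$ be the number of these critical points at which
\[
\Delta\ln h_0+8\pi-2K<0 .
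\]
Then, for all small $\eps>0$, equation \eqref{KW} with $\rho=8\pi$ and $h=h_\eps$ is solvable if and only if $\mathfrak n\ge1$. It has at least $\mathfrak n$ solutions.
\end{theorem}

We can now say which sign conditions guarantee a solution. Let $\Omega\neq\emptyset$ be either $\Sigma$ or the interior of a compact subsurface with smooth boundary. Denote by $\mathcal H(\Omega)$ the set of smooth functions $h$ that have $0$ as a regular value and satisfy $\{h>0\}=\Omega$.

\begin{theorem}\label{thm:class}
Let $\Sigma$ have positive genus, let $\Omega$ have $N$ components, and let $\rho>0$. Equation \eqref{KW} is solvable for every $h\in\mathcal H(\Omega)$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $\rho\notin8\pi\mathbb N$;
\item[(ii)] $\rho<8\pi N$, or some component of $\Omega$ is not a disk.
\end{enumerate}
The same is true in genus zero, except possibly when $N\ge2$ and $\rho\in\{16\pi,24\pi,\dots\}$.
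\end{theorem}

The sufficiency of (i) and (ii) is contained in \cite{KW,Dj,DLR}. What we prove is their necessity. In particular, on no surface does any set $\Omega$ guarantee a solution at $\rho=8\pi$.

\begin{rem}
Chen and Lin \cite{CL02,CL03} proved that in positive genus \eqref{KW} is solvable at $\rho=8\pi m$ if $h>0$ and $\nu_{8\pi m}[h]>0$ everywhere. A fixed positive $h$ then misses only finitely many values of $\rho$, so $m_0=\infty$ is impossible in Corollary \ref{cor}. Our examples satisfy $\nu_{8\pi m}[h]>0$ outside an arbitrarily small neighborhood of $p$. Hence the hypothesis at the maximum points in \cite{DJLW,SZ} cannot simply be omitted.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:obs} compares masses. As $\eps\to0$, the measure $h_\eps e^u$ must concentrate. The peak holds at most $8\pi$ in the limit, and each other concentration point holds $8\pi$. At $\rho=8\pi m$ the peak is therefore almost empty or almost full. We show that the total mass is too large in the first case and too small in the second. The expansion in Lemma \ref{lem:outer} is due to Chen and Lin \cite{CL02}, and was adapted to sign-changing $h$ in \cite{SZ}. We prove it directly because our prescribed functions are unbounded. The use of Kato's inequality in Lemma \ref{lem:mass} comes from \cite{DLR}. A related picture appears in the work of Malchiodi and Mayer \cite{MM} on scalar curvature. On spheres of dimension at least five, under a pinching condition, two critical points with negative Laplacian force existence, while one does not.
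\end{rem}

\begin{rem}
We leave the excluded cases of Theorem \ref{thm:class} open. In genus zero, Lemma \ref{lem:robin} gives $\nu_{8\pi m}[h](x_i)=\Delta_{x_i}F_m$. If $m<N$, then $F_m$ has a maximum on a product of $m$ components that do not contain $p$, and $\ell_m\le0$ there. So Theorem \ref{thm:obs} cannot apply. For $m=1$ a finer estimate overcomes this difficulty.
\end{rem}

\section{Preliminary}

In an isothermal coordinate the metric is $e^{2\phi}|\mathrm dx|^2$ and $K=-\Delta\phi$. In such a coordinate, gradients and dot products are Euclidean, and $\Delta_0=e^{2\phi}\Delta$. We have
\begin{equation}\label{green}
G(x,y)=-\frac1{2\pi}\ln|x-y|+H(x,y),\qquad A(x)=8\pi H(x,x)+4\phi(x),
\end{equation}
where $H$ is smooth and symmetric and $\Delta_xH=1$. We write $\bar u=\int_\Sigma u$. The positive constants $c,C$ do not depend on $n$, and $f\asymp g$ means $cg\le f\le Cg$. Subsequences are taken without comment.

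We use two known results. The Brezis-Merle inequality \cite[Theorem 1]{BM} states that if $-\Delta_0v=f$ in a disk and $v=0$ on its boundary, then for $0<\delta<4\pi$ the integral of $\exp\big((4\pi-\delta)|v|/\|f\|_{L^1}\big)$ is bounded in terms of $\delta$ and the radius. The second result is Li's estimate.

\begin{lem}[{\cite[Theorem 0.3]{Li}}]\label{lem:Li}
Let $-\Delta_0\xi_n=W_ne^{\xi_n}$ on a closed disk $B$ with center $x_0$, where $W_n\ge c$ and $\|W_n\|_{C^1}\le C$. Suppose that the oscillation of $\xi_n$ on $\partial B$ is bounded and that $W_ne^{\xi_n}\mathrm dx\rightharpoonup\alpha\delta_{x_0}$ with $\alpha>0$. Then $\alpha=8\pi$, and there are $b_n\to x_0$ and $\delta_n\to0$ such that $e^{\xi_n}\asymp\delta_n^2(\delta_n^2+|x-b_n|^2)^{-2}$ on $B$.
\end{lem}

In Lemmas \ref{lem:mass}--\ref{lem:inner}, $u_n$ is a sequence of solutions of
\[
-\Delta u_n=h_ne^{u_n}-\rho_n,\qquad h_n=V_n(s+\eps_n)^{-\beta},
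\]
where $\rho_n\to\rho>0$, $V_n\to V$ in $C^3(\Sigma)$, $V(p)>0$ and $0<\eps_n\to\eps_*\ge0$. Let $\mu_n$ be the signed measure with density $h_ne^{u_n}$. Since $\beta\ge1$, for every neighborhood $D$ of $p$ we have
\begin{equation}\label{div}
\int_Dh_n\to\infty\qquad\text{if }\eps_*=0 .
\end{equation}

\begin{lem}\label{lem:mass}
If $\eps_*=0$ and $0$ is a regular value of $V$, then $\int_\Sigma(1+|h_n|)e^{u_n}\le C$.
\end{lem}

\begin{proof}
Put $v_n=\min\{u_n,0\}$. The negative part of $h_n$ is uniformly bounded, so Kato's inequality gives $-\Delta v_n\ge-C_0$. Thus $\lambda_n=C_0-\Delta v_n$ is a nonnegative measure of mass $C_0$, and $v_n-\bar v_n=\int G(\cdot,y)\dif\lambda_n(y)$. It follows that
\begin{equation}\label{kato}
v_n\ge\bar v_n-C,\qquad\|v_n-\bar v_n\|_{W^{1,1}}\le C .
\end{equation}
Let $\zeta$ be a smooth cutoff function supported in $\{V>0\}$ or in $\{V<0\}$. Test the equation with $\zeta^4$ and write $u_n=u_n^++v_n$. Using $|\Delta\zeta^4|\le C\zeta^2$, $u_n^+\le2e^{u_n/2}$ and \eqref{kato}, we get
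\[
\int_\Sigma\zeta^4|h_n|e^{u_n}\le C+C\int_\Sigma\zeta^2e^{u_n/2}\le C+C\Big(\int_\Sigma\zeta^4|h_n|e^{u_n}\Big)^{1/2}.
\]
This proves the desired bound on compact subsets of $\{V\ne0\}$. In particular $e^{\bar v_n}\int_Dh_n\le C$ for a small disk $D$ around $p$. By \eqref{div}, $\bar v_n\to-\infty$.

Now let $V(q)=0$. Choose an isothermal disk $B_{3r}$ centered at $q$ on which $\tilde h_n=h_ne^{2\phi}$ is bounded and $\partial_1\tilde h_n\ge c$. We have $|\nabla v_n(x)|\le C\int d(x,y)^{-1}\dif\lambda_n(y)$ almost everywhere, and $\int_{\partial B_t}|x-y|^{-2}\le2\pi/|t-|y||$. Minkowski's inequality gives, for almost every $t\in(r,2r)$,
\[
\|\nabla v_n\|_{L^2(\partial B_t)}\le C+C\int_{B_{3r}}\big|t-|y|\big|^{-1/2}\dif\lambda_n(y).
\]
The right side has bounded integral in $t$. By this and \eqref{kato}, there is $t=t_n\in(r,2r)$ with
\[
\|\nabla v_n\|_{L^2(\partial B_t)}+\|v_n-\bar v_n\|_{L^1(\partial B_t)}\le C.
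\]
Hence $v_n\le\bar v_n+C<0$ on $\partial B_t$ for large $n$, and $u_n=v_n$ near this circle. Multiplying the equation by $\partial_1u_n$ gives, with $\mathbf n$ the outer normal,
\[
\int_{B_t}e^{u_n}\partial_1\tilde h_n\dif x=\int_{\partial B_t}\Big(\tilde h_ne^{u_n}\mathbf n_1+\partial_{\mathbf n}u_n\,\partial_1u_n-\frac12|\nabla u_n|^2\mathbf n_1\Big)-\rho_n\int_{B_t}e^{2\phi}\,\partial_1(v_n+u_n^+)\dif x .
\]
The boundary term and the term containing $v_n$ are bounded. Since $u_n^+=0$ on $\partial B_t$, an integration by parts bounds the remaining term by $C\int_{B_t}u_n^+\le C(\int_{B_t}e^{u_n})^{1/2}$. Therefore $\int_{B_r}e^{u_n}\le C$. Finitely many such disks cover $\{V=0\}$.
\end{proof}

Under the assumptions of Lemma \ref{lem:mass}, the mass of $|\mu_n|$ near $\{V=0\}$ is uniformly small. In particular the following condition holds:
\begin{equation}\label{B}
|\mu_n|(\Sigma)\le C,\qquad|\mu_n|\rightharpoonup\mu_*,\qquad\mu_*(\{x\})<4\pi\ \text{ whenever }V(x)=0 .
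\end{equation}
From now on we assume only \eqref{B}. Let
\[
S=\{x\ne p:\mu_*(\{x\})\ge4\pi\}=\{x_1,\dots,x_k\},\quad k\ge0,\qquad\tau=e^{\bar u_n},\qquad L=-\bar u_n .
\]
We often omit the index $n$, as in $\tau$ and $L$.

\begin{lem}\label{lem:conc}
We have $S\subset\Omega$, and $u_n-\bar u_n$ is locally bounded on $\Sigma\setminus(S\cup\{p\})$. It is also bounded near $p$ if $\eps_*>0$ and $\mu_*(\{p\})<4\pi$. If $\eps_*=0$ or $S\neq\emptyset$, then $\tau\to0$ and both $\mu_n$ and $|\mu_n|$ converge to
\[
\sigma\delta_p+8\pi\sum_{j=1}^k\delta_{x_j},\qquad\sigma=\rho-8\pi k\ge0 .
\]
In that case, on a small isothermal disk centered at $x_j$, we have $\mu_n=f\dif x$ with
\begin{equation}\label{bubble}
f(x)\asymp\frac{\tau}{(\tau+|x-b_j|^2)^2}\qquad\text{for some points }b_j\to x_j .
\end{equation}
\end{lem}

\begin{proof}
We have $u_n-\bar u_n=\int G(\cdot,y)\dif\mu_n(y)$, and $G$ is bounded below. So $u_n-\bar u_n$ is locally bounded below in $\Omega$ and locally bounded above in $\{V<0\}$. For a small disk $D$ around $p$ this gives
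\begin{equation}\label{tau}
c\,\tau\int_Dh_n\le\mu_n(D)\le C .
\end{equation}
Thus $\tau$ is bounded, and $S$ does not meet $\{V<0\}$. By \eqref{B}, $S\subset\Omega$. Near a point where $\mu_*$ has mass less than $4\pi$, the Brezis-Merle inequality bounds $e^{u_n-\bar u_n}$ in $L^q$ for some $q>1$. If $h_n$ is bounded there, Green's formula then bounds $u_n-\bar u_n$.

If $\eps_*=0$, then $\tau\to0$ by \eqref{div} and \eqref{tau}. Near a point $x_j\in S$, the almost everywhere limit of $u_n-\bar u_n$ is at least $-2\ln|x-x_j|-C$. By Fatou's lemma the integral of $e^{u_n-\bar u_n}$ near $x_j$ tends to infinity, and again $\tau\to0$. Hence the density of $\mu_n$ is $O(\tau)$ on compact sets that avoid $S\cup\{p\}$. Near $x_j$, apply Lemma \ref{lem:Li} to $\xi_n=u_n-\rho_n\varphi$, where $\Delta\varphi=1$ locally. It gives the mass $8\pi$. On the boundary of the disk $f\asymp\tau$, so $\delta_n^2\asymp\tau$, and \eqref{bubble} follows.
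\end{proof}

In the next three lemmas we assume that $\eps_*=0$ or $S\ne\emptyset$. Fix small disjoint closed isothermal disks $B_0,B_1,\dots,B_k\subset\Omega$ centered at $p,x_1,\dots,x_k$, and put $M_j=\mu_n(B_j)$. Then
\begin{equation}\label{total}
M_0+M_1+\dots+M_k=\rho_n+O(\tau).
\end{equation}
On $B_j$ write $\mu_n=f\dif x$. Green's formula gives
\begin{equation}\label{dec}
\ln f=\ln\tau+\Gamma_j+\Phi_j+E,
\end{equation}
where
\begin{gather*}
\Gamma_j(x)=-\frac1{2\pi}\int_{B_j}\ln|x-y|\dif\mu_n(y),\\
\Phi_j=\ln h_n+2\phi+\int_{B_j}H(\cdot,y)\dif\mu_n(y)+\sum_{i\ne j}\int_{B_i}G(\cdot,y)\dif\mu_n(y).
\end{gather*}
The sum includes $i=0$ when $j\neq0$. The remainder $E$ is the potential of the part of $\mu_n$ outside the disks, so $\|E\|_{C^1}=O(\tau)$. We abbreviate $\nu_n=\nu_{\rho_n}[h_n]$. By \eqref{total}, $\Delta\Phi_j=\nu_n+O(\tau)$.

\begin{lem}\label{lem:poh}
For $0\le j\le k$, and uniformly for $a\in B_j$,
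\[
\int_{B_j}\nabla\Phi_j\dif\mu_n=O(\tau),\qquad
\frac{M_j(M_j-8\pi)}{4\pi}=\int_{B_j}(x-a)\cdot\nabla\Phi_j\dif\mu_n+O(\tau).
\]
\end{lem}

\begin{proof}
On $\partial B_j$ we have $f=O(\tau)$. Integrate $\nabla f$ and $\operatorname{div}((x-a)f)$ over $B_j$ and use \eqref{dec}. Symmetrizing the double integrals gives $\int\nabla\Gamma_j\dif\mu_n=0$ and $\int(x-a)\cdot\nabla\Gamma_j\dif\mu_n=-M_j^2/4\pi$, and the identities follow.
\end{proof}

\begin{lem}[cf.\ \cite{CL02,SZ}]\label{lem:outer}
Let $k\ge1$, and form $F_k$ and $w_j$ with $h=h_{\eps_*}$. Then $(x_1,\dots,x_k)$ is a critical point of $F_k+\sigma\sum_iG(x_i,p)$. For $j\ge1$, let $a_j$ be the center of mass of $\mu_n$ in $B_j$. Then $a_j\to x_j$, $\nabla\Phi_j(a_j)=O(\sqrt\tau)$, and
\begin{equation}\label{exp}
M_j=8\pi+\frac\pi4\Big(e^{\sigma G(x_j,p)}w_j(x_1,\dots,x_k)+o(1)\Big)\,\nu_n(a_j)\,\tau L+O(\tau).
\end{equation}
\end{lem}

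\begin{proof}
By \eqref{bubble}, $|a_j-b_j|=O(\sqrt\tau)$, so \eqref{bubble} also holds with $a_j$ in place of $b_j$. With $r=|x-a_j|$ we obtain
\begin{equation}\label{mom}
\int_{B_j}r\dif\mu_n=O(\sqrt\tau),\qquad\int_{B_j}r^2\dif\mu_n=O(\tau L),\qquad\int_{B_j}r^3\dif\mu_n=O(\tau).
\end{equation}
The functions $\Phi_j$ converge in $C^3(B_j)$ to
\[
\Phi_*=\ln h_{\eps_*}+2\phi+8\pi H(\cdot,x_j)+8\pi\sum_{i\ne0,j}G(\cdot,x_i)+\sigma G(\cdot,p).
\]
The first identity in Lemma \ref{lem:poh} gives $\nabla\Phi_j(a_j)=O(\sqrt\tau)$. Hence $\nabla\Phi_*(x_j)=0$. By \eqref{green} and the symmetry of $H$, this is the asserted critical point equation.

In the second identity, take $a=a_j$ and expand $\nabla\Phi_j$ at $a_j$. The constant term integrates to zero, so
\begin{equation}\label{second}
\frac{M_j(M_j-8\pi)}{4\pi}=\int_{B_j}D^2\Phi_j(a_j)(x-a_j,x-a_j)\dif\mu_n+O(\tau).
\end{equation}
In particular $M_j-8\pi=O(\tau L)$. For $r\ge\sqrt\tau$ we have
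\[
\Gamma_j(x)+\frac{M_j}{2\pi}\ln r=-\frac1{2\pi}\int_{B_j}\ln\frac{|x-y|}r\dif\mu_n(y)=O(\sqrt\tau/r).
\]
Indeed, where $|x-y|\ge r/2$ the integrand is $O(|y-a_j|/r)$, and where $|x-y|<r/2$ we have $f(y)\le C\tau r^{-4}$. Now \eqref{dec} yields
\[
f(x)=\tau e^{\Phi_j(a_j)}r^{-4}\big(1+O(r+\sqrt\tau/r)\big),\qquad r\ge\sqrt\tau .
\]
The error terms and the region $r<\sqrt\tau$ contribute $O(\tau)$ to \eqref{second}. The right side of \eqref{second} therefore equals
\[
\frac\pi2e^{\Phi_j(a_j)}\Delta_0\Phi_j(a_j)\,\tau L+O(\tau).
\]
Finally, $\Delta_0\Phi_j=e^{2\phi}(\nu_n+O(\tau))$, and $e^{\Phi_*+2\phi}=e^{\sigma G(x_j,p)}w_j$ at $x_j$ by \eqref{green}. This proves \eqref{exp}.
\end{proof}

The next lemma describes the peak. It needs no information about the shape of $u_n$ in $B_0$.

\begin{lem}\label{lem:inner}
Let $\eps_*=0$ and let $B_0$ be small enough. There are points $a_0\in B_0$ with $|a_0-p|=O(\eps_n)$ such that
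\begin{equation}\label{I}
I:=\int_{B_0}\frac{|x-a_0|^2}{|x-a_0|^2+\eps_n}\dif\mu_n\qquad\text{satisfies}\qquad cI\le M_0(8\pi-M_0)+C\tau .
\end{equation}
In particular $\sigma\le8\pi$.
\end{lem}

\begin{proof}
Write $\Phi_0=-\beta\ln(s+\eps_n)+\Theta$. The $C^2(B_0)$ norm of $\Theta$ is bounded independently of $n$ and of the radius of $B_0$. Put
\[
Y=-(s+\eps_n)\nabla\Phi_0=\beta\nabla s-(s+\eps_n)\nabla\Theta .
\]
Since $D^2s(p)>0$, for small $B_0$ and large $n$ we have $(x-y)\cdot(Y(x)-Y(y))\ge c|x-y|^2$ on $B_0$. Also $Y(p)=O(\eps_n)$. Thus $Y$ points outward on $\partial B_0$ and has a zero $a_0$, with $|a_0-p|=O(\eps_n)$. It follows that $s+\eps_n\le C(|x-a_0|^2+\eps_n)$, and so
\[
(x-a_0)\cdot\nabla\Phi_0\le-c\,\frac{|x-a_0|^2}{|x-a_0|^2+\eps_n}.
\]
Apply Lemma \ref{lem:poh} with $a=a_0$.
\end{proof}

We also need a known formula for the Laplacian of $A$ (cf.\ \cite{Ok}).

\begin{lem}\label{lem:robin}
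Let $\{\omega_\alpha\}$ be an $L^2$-orthonormal basis of the real harmonic one-forms. Then
\[
Q:=8\pi-2K-\frac12\Delta A=4\pi\sum_\alpha|\omega_\alpha|^2 .
\]
Thus $Q=0$ in genus zero, and $Q>0$ outside a finite set in positive genus.
\end{lem}

\begin{proof}
In an isothermal chart and off the diagonal, the orthogonal projection onto exact one-forms has kernel $(\partial_{x_a}\partial_{y_b}G)_{a,b}$. Its trace is $\nabla_x\cdot\nabla_yH$. The kernel of the projection onto coexact forms is obtained by conjugating with a rotation, so it has the same trace. By the Hodge decomposition, $2\nabla_x\cdot\nabla_yH=-\sum_\alpha\omega_\alpha(x)\cdot\omega_\alpha(y)$. On the other hand, \eqref{green} gives $\frac12\Delta A=8\pi-2K+8\pi e^{-2\phi}\,\nabla_x\cdot\nabla_yH|_{y=x}$.
\end{proof}

\section{Proof of Theorem \ref{thm:obs}}

We prove a more precise statement, which is used again in Section \ref{sec:class}.

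\begin{lem}\label{lem:key}
Let $0$ be a regular value of $V$, let $\eps_*=0$, and let $\rho_n=8\pi m$ for all $n$. Then $\sigma=0$, $k=m$, the point $x=(x_1,\dots,x_m)$ is critical for $F_m$, and
\begin{equation}\label{key}
L\sum_{j=1}^m\big(w_j(x)+o(1)\big)\,\nu_n(a_j)\to-\infty .
\end{equation}
If $m=1$, then also $\nabla(\ln h_n+A/2)(a_1)=O(e^{-L/2})$.
\end{lem}

\begin{proof}
Condition \eqref{B} holds by Lemma \ref{lem:mass}. Since $\sigma=8\pi(m-k)$ and $0\le\sigma\le8\pi$, either $\sigma=8\pi$ or $\sigma=0$. By \eqref{total} and \eqref{exp},
\begin{equation}\label{M0}
M_0=\sigma+O(\tau L).
\end{equation}

Suppose that $\sigma=8\pi$. Then \eqref{I} gives $I\le C\tau L$. The denominator in $I$ is bounded, so by the Cauchy-Schwarz inequality
\[
\int_{B_0}|y-a_0|\dif\mu_n(y)\le C\sqrt{\tau L}\le C\tau^{1/3}.
\]
Let $r=|x-a_0|$ lie in $[\tau^{1/3},\tau^{1/4}]$. From $\ln|x-y|\le\ln r+|y-a_0|/r$ and \eqref{M0} we get
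\[
\Gamma_0(x)\ge-\frac{M_0}{2\pi}\ln r-C\ge-4\ln r-C .
\]
By \eqref{dec}, $f\ge c\,\tau r^{-4}(r^2+\eps_n)^{-\beta}$ on this annulus. Hence
\[
I\ge c\,\tau\int_{\tau^{1/3}}^{\tau^{1/4}}\frac{\mathrm dr}{r\,(r^2+\eps_n)^{1+\beta}}\ge\frac{c\,\tau L}{(\tau^{1/2}+\eps_n)^{1+\beta}} .
\]
As $\tau\to0$ and $\eps_n\to0$, this contradicts $I\le C\tau L$.

Therefore $\sigma=0$ and $k=m$, and $x$ is critical for $F_m$ by Lemma \ref{lem:outer}. From \eqref{total} and \eqref{exp},
\[
\frac\pi4L\sum_{j=1}^m\big(w_j(x)+o(1)\big)\nu_n(a_j)=-\frac{M_0}\tau+O(1).
\]
By \eqref{div} and \eqref{tau}, $M_0/\tau\to\infty$, which proves \eqref{key}. If $m=1$, then \eqref{green}, \eqref{mom}, \eqref{M0} and $M_1=8\pi+O(\tau L)$ show that $\nabla\Phi_1(a_1)=\nabla(\ln h_n+A/2)(a_1)+O(\sqrt\tau)$. The last assertion now follows from Lemma \ref{lem:outer}.
\end{proof}

If Theorem \ref{thm:obs} were false, there would be solutions $u_n$ with $\rho_n=8\pi m$, $\eps_n\to0$ and $V_n\to V$ in $C^3$. The sum in \eqref{key} would converge to $\ell_m(x)>0$, which is impossible. This proves the theorem.

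For the two examples in Corollary \ref{cor}, $\nu_{8\pi m}[h_0]>0$ on $\Sigma\setminus\{p\}$ for every $m\ge1$, so the theorem applies. For fixed $\eps>0$, multiplication by $(s+\eps)^{-\beta}$ is an isomorphism of $C^3(\Sigma)$, which gives the open set. \qed

\section{Proof of Theorem \ref{thm:iff}}

The case $\mathfrak n=0$ is contained in Theorem \ref{thm:obs}. To produce solutions, we attach a local degree to each critical point and compute it by varying $V$. The data $p,s,\beta$ stay fixed, and $F=\ln(Vs^{-\beta})+A/2$.

\medskip\noindent\emph{Step 1. A local degree.}
Call a pair $(V,q)$ admissible if $V$ is smooth, $V(p)>0$, and $q\in\Omega\setminus\{p\}$ is a nondegenerate critical point of $F$. Nothing is required of the zeros of $V$. Choose a closed disk $B\subset\Omega\setminus\{p\}$ that contains $q$ in its interior and contains no other critical point of $F$. Choose $\eta\in(0,1/2)$ such that $F+\sigma G(\cdot,p)$ has no critical point on $\partial B$ for $0\le\sigma\le\eta$. For $h=h_\eps$ and $\rho\in[8\pi,8\pi+\eta]$ define, in the space of continuous functions with mean zero,
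\[
\mathcal O=\Big\{v:\ \rho\int_{\Sigma\setminus B}|h|e^v<\int_\Sigma he^v\Big\},\qquad
Tv=\rho\,(-\Delta)^{-1}\Big(\frac{he^v}{\int_\Sigma he^v}-1\Big).
\]
On bounded subsets of $\overline{\mathcal O}$ the denominator has a positive lower bound, so $T$ is compact there. A fixed point $v\in\overline{\mathcal O}$ gives a solution $u$ of \eqref{KW} with $u-\bar u=v$ and $\int_{\Sigma\setminus B}|h|e^u\le1$, with equality if $v\in\partial\mathcal O$. Sequences of such solutions satisfy \eqref{B}. We make two claims.

(a) \emph{For small $\eps$ there is no fixed point on $\partial\mathcal O$. This holds uniformly in $\rho$ and over a $C^3$ neighborhood of $V$.}

Take fixed points in $\overline{\mathcal O}$ with $\eps_n\to0$ and $V_n\to V$. In Lemma \ref{lem:conc} we must have $\sigma\le1$. Hence $k=1$, $\sigma\le\eta$ and $x_1\in B$. By Lemma \ref{lem:outer}, $x_1$ is critical for $F+\sigma G(\cdot,p)$, so it lies in the interior of $B$. Then $|\mu_n|(\Sigma\setminus B)\to\sigma<1$, which proves (a).

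(b) \emph{If fixed points $v_n\in\overline{\mathcal O}$ satisfy $\|v_n\|_\infty\to\infty$, with $\eps_n\to\eps_*>0$ and $V_n$ converging in $C^3$ within this neighborhood, then $\rho_n\to8\pi$. If moreover $\nu_{8\pi}[h_{\eps_*}]<0$ on $B$, then $\rho_n<8\pi$ for large $n$, which is impossible.}

By Lemma \ref{lem:conc}, $v_n$ is bounded near $p$, so $S\ne\emptyset$ and $M_0=O(\tau)$. Thus $S$ is a single point of $B$. By \eqref{total} and \eqref{exp},
\[
\rho_n-8\pi=\frac\pi4(w_1+o(1))\,\nu_n(a_1)\,\tau L+O(\tau),
\]
and (b) follows.

By (a) and (b), for $8\pi<\rho\le8\pi+\eta$, small $\eps$ and large $R$, the Leray-Schauder degree
\[
d(V,q)=\deg\big(\mathrm{Id}-T,\ \mathcal O\cap\{\|v\|_\infty<R\},\ 0\big)
\]
is defined and does not depend on $\rho$, $\eps$ or $R$. It does not depend on $B$ either. Indeed, if $B'\subset B$ is another choice, the proof of (a) shows that for small $\eta$ and $\eps$ all fixed points in $\mathcal O$ lie in the set defined by $B'$.

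\medskip\noindent\emph{Step 2. The degree depends only on the Morse index of $F$ at $q$.}
By (a), (b) and homotopy invariance, $d$ is locally constant on admissible pairs. Two admissible pairs with the same index can be joined by a path of admissible pairs. This is because $\Sigma\setminus\{p\}$ is connected, the nondegenerate quadratic forms of a given index form a connected set, and the functions $V$ with $V(p)>0$ and a given $2$-jet at $q$ form a convex set. Write $d_0,d_1,d_2$ for the values of $d$ at index $0,1,2$.

\medskip\noindent\emph{Step 3. We have $d_0=d_2=-1$ and $d_1=1$.}
Take $V>0$ such that $F$ is a Morse function on $\Sigma\setminus\{p\}$, with $c_i$ critical points of index $i$. Near $p$, both $F$ and $G(\cdot,p)$ decrease strictly in the radial direction. By the Poincar\'e-Hopf theorem, $c_0-c_1+c_2=\chi(\Sigma)-1$. Choose disjoint disks $B$ around the critical points. For small $\eta$, all critical points of $F+\eta G(\cdot,p)$ lie in their interiors.

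Let $\rho=8\pi+\eta$. By Lemmas \ref{lem:mass} and \ref{lem:inner}, any sequence of solutions with $\eps_n\to0$ has $k=1$ and $\sigma=\eta$. By Lemma \ref{lem:outer}, $x_1$ lies inside one of the disks. So for small $\eps$ every solution belongs to one of the corresponding disjoint sets $\mathcal O$. Chen and Lin \cite{CL03} proved that for positive $h$ and $\rho\in(8\pi,16\pi)$ the total degree is $1-\chi(\Sigma)$. Hence
\[
c_0d_0+c_1d_1+c_2d_2=1-\chi(\Sigma).
\]
By changing $V$ we can add a pair of critical points of indices $0,1$, or a pair of indices $1,2$. Therefore $d_0+d_1=d_1+d_2=0$, and $d_0(\chi(\Sigma)-1)=1-\chi(\Sigma)$. Since $\chi(\Sigma)\ne1$, the claim follows.

\medskip\noindent\emph{Step 4. Conclusion.}
Let $V$ be as in the theorem. The function $F$ has no critical points near $p$ or near $\partial\Omega$, so $\mathfrak n$ is finite. Around the $\mathfrak n$ points in question choose disjoint disks $B$ on which $\nu_{8\pi}[h_0]<0$. For small $\eps$, also $\nu_{8\pi}[h_\eps]<0$ on these disks. By (b), the fixed points in each $\overline{\mathcal O}$ are bounded uniformly for $\rho\in[8\pi,8\pi+\eta]$. The degree at $\rho=8\pi$ is therefore $d(V,q)=\pm1$. Each of the $\mathfrak n$ disjoint sets $\mathcal O$ contains a solution. \qed

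\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Assume (i) and (ii). For $\rho<8\pi$ a solution exists by \cite{KW}, and for $\Omega=\Sigma$ it exists by \cite{Dj}. The remaining case is \cite[Theorem 2.2]{DLR} without singular sources. That theorem gives a solution for sign-changing $h$ with regular zero set and $\rho\in(8\pi k,8\pi(k+1))$, provided that $\{h>0\}$ has more than $k$ components or has a component that is not simply connected.

For the converse, Corollary \ref{cor} covers $\Omega=\Sigma$. So let $\Omega\ne\Sigma$, with components $\Omega_1,\dots,\Omega_N$. We must find $h\in\mathcal H(\Omega)$ without a solution in each of three cases:
\begin{enumerate}
\item[(I)] all $\Omega_j$ are disks and $\rho>8\pi N$;
\item[(II)] $\rho=8\pi$;
\item[(III)] $\rho=8\pi m$ with $m\ge2$, and either $N=1$ or the genus is positive.
\end{enumerate}
We place the peak in $\Omega_1$ and give $h$ a flat top in every other component.

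\medskip\noindent\emph{The construction.}
Choose $p_j\in\Omega_j$, with $Q(p_j)>0$ if the genus is positive, and put $p=p_1$. Let $g_j$ be $4\pi$ times the Dirichlet Green function of $\Omega_j$ with pole $p_j$. If $\Omega_j$ is a disk, $g_j$ has no critical points by the Riemann mapping theorem. Otherwise, add to $g_j$ a small positive multiple of the solution of $\Delta v=1$, $v|_{\partial\Omega_j}=0$. Then make $g_j$ a Morse function by a $C^2$-small perturbation with compact support in $\Omega_j\setminus\{p_j\}$. The function $s_j=e^{-g_j}$ is smooth on $\overline{\Omega_j}$ and has the following properties:
\begin{itemize}
\item it vanishes only at $p_j$, where its Hessian is positive definite;
\item it is constant on $\partial\Omega_j$, with positive outer normal derivative by Hopf's lemma;
\item its other critical points form a finite set $Z_j$ on which $\Delta\ln s_j<0$, and $Z_j=\emptyset$ if $\Omega_j$ is a disk.
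\end{itemize}
Let $Z=\bigcup_jZ_j$. Fix a compact neighborhood $\mathcal Z_*\subset\Omega\setminus\{p_1,\dots,p_N\}$ of $Z$ such that $\Delta\ln s_j<0$ on $\mathcal Z_*\cap\Omega_j$. Fix $h_*\in\mathcal H(\Omega)$ equal to $1$ near each $p_j$.

For $j\ge2$, let $z$ be an isothermal coordinate centered at $p_j$, and let $D_j=\{|z|\le r_j\}\subset\Omega_j\setminus\mathcal Z_*$ be a small disk on which $h_*=1$ and $z\cdot\nabla s_j\ge0$. Choose $\kappa_j>0$ with $\{s_j\le2\kappa_j\}\subset\operatorname{int}D_j$, and put $P_j=\{s_j\le\kappa_j\}$. Let $\psi_j$ be a smooth function that is constant on $[0,\kappa_j]$, has positive derivative on $(\kappa_j,\infty)$, and equals $\ln$ on $[2\kappa_j,\infty)$. Let $\theta_j$ be a smooth function on $\overline{\Omega_j}$, to be chosen later, with
\begin{equation}\label{theta}
z\cdot\nabla\theta_j\le1\quad\text{on }D_j .
\end{equation}
Put $\psi_1=\ln$ and $\theta_1=0$. For $t\ge1$ and $\lambda\ge0$ define $h_0=h_*e^{\Xi}$, where
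\[
\Xi=-t\,\psi_j(s_j)+\theta_j-j\lambda\quad\text{on }\overline{\Omega_j},
\]
and $\Xi$ is extended smoothly to the rest of $\Sigma\setminus\{p\}$. Let $s$ be smooth, positive off $p$, equal to $s_1$ near $p$, and equal to $1$ outside $\Omega_1$. With $\beta=t$ and $V=h_0s^t$ we are in the situation of \eqref{peak}, and $V,h_\eps\in\mathcal H(\Omega)$ for $\eps>0$.

By an \emph{equilibrium} we mean a critical point of $F_k+\sigma\sum_iG(x_i,p)$, formed with $h_0$, with entries in $\Omega\setminus\{p\}$, where $1\le k\le\rho/8\pi$ and $0\le\sigma\le8\pi$. Equilibria do not depend on $\lambda$.

\begin{lem}\label{lem:conf}
There is $r_*>0$ with the following property. Let all $r_j\le r_*$, fix $\psi_j$ and $\theta_j$ as above, and let $\mathcal Z\subset\mathcal Z_*$ be a compact neighborhood of $Z$. Then for large $t$:
\begin{enumerate}
\item[(a)] every entry of an equilibrium lies in $\mathcal Z\cup D_2\cup\dots\cup D_N$;
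\item[(b)] each $D_j$ contains at most one entry;
\item[(c)] $\nu_\rho[h_0]>0$ on $\mathcal Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be a smooth vector field on $\Sigma$ equal to minus the Riemannian gradient of $s_j$ on $\overline{\Omega_j}$. It vanishes at $p$ and points into $\Omega$ along $\partial\Omega$. Thus $X\ln h_*\ge-C$ on $\Omega$. By \eqref{green}, the functions $(X_x+X_y)G(x,y)$ and $XG(\cdot,p)$ are bounded. Differentiating at an equilibrium along $X$ in all entries gives
\[
t\sum_j\sum_{x_i\in\Omega_j}\psi_j'(s_j(x_i))\,|X(x_i)|^2\le C,
\]
with $C$ independent of $t$. Outside any neighborhood of $Z\cup P_2\cup\dots\cup P_N$, the function $\psi_j'(s_j)|X|^2$ has a positive lower bound. This includes points near $p$, because the zero of $s_1$ is nondegenerate. So (a) holds for large $t$.

Suppose that $D_j$ contains $k'\ge2$ entries, and differentiate along $z\cdot\nabla$ in these entries. The logarithmic interaction of each pair contributes $-4$. By \eqref{theta}, $\ln h_0$ contributes at most $k'$. By (a), all other entries stay a fixed distance from $D_j$, so the remaining terms are at most $Cr_j$, with $C$ independent of $r_j$, $\theta_j$ and $t$. Hence
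\[
0\le k'-2k'(k'-1)+Cr_j\le-2+Cr_j,
\]
which is false if $r_*$ is small. Finally, $\nu_\rho[h_0]=-t\Delta\ln s_j+O(1)$ on $\mathcal Z\cap\Omega_j$, which gives (c).
\end{proof}

\noindent\emph{Case (I).}
Take $\theta_j=0$ and $t$ large. Since $Z=\emptyset$, an equilibrium has at most $N-1$ entries. Suppose that solutions exist for a sequence $\eps_n\to0$. Lemmas \ref{lem:mass}, \ref{lem:conc}, \ref{lem:outer} and \ref{lem:inner} give $\rho=\sigma+8\pi k\le8\pi+8\pi(N-1)$, a contradiction.

\medskip\noindent\emph{Case (II).}
For $j\ge2$ take $\theta_j=-A/2-|z|^4$ on $D_j$. This satisfies \eqref{theta} if $r_j$ is small. Fix a large $t$, and suppose that solutions exist for a sequence $\eps_n\to0$. By Lemma \ref{lem:key}, $x_1$ is critical for $F_1$ and $L\nu_n(a_1)\to-\infty$. By Lemma \ref{lem:conf}, $x_1$ cannot lie in $\mathcal Z$, so $x_1\in D_j$ for some $j\ge2$. On $D_j$ we have $z\cdot\nabla F_1<0$ for $z\neq0$, and hence $x_1=p_j$.

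Since $s=1$ on $\Omega_j$, the function $\ln h_n+A/2+|z|^4$ is constant near $p_j$. The gradient estimate in Lemma \ref{lem:key} therefore gives $|a_1|^3=O(e^{-L/2})$. By Lemma \ref{lem:robin}, $\nu_n=\Delta(-|z|^4)+Q\ge-C|z|^2$ near $p_j$. So $L\nu_n(a_1)\ge-CLe^{-L/3}\to0$, a contradiction.

\medskip\noindent\emph{Case (III).}
If $N=1$, Lemma \ref{lem:conf} shows that $\ell_m>0$ at every critical point of $F_m$, and Theorem \ref{thm:obs} applies. Now let $N\ge2$, so that the genus is positive. An entry in $D_j$ feels the potential of the other entries, and this potential is close to one of finitely many functions. We choose $\theta_j$ to deal with all of them at once.

\begin{lem}\label{lem:flat}
Let $D=\{|z|\le r\}$, $0<r'<r$ and $\gamma>0$. Let $\mathcal U$ be a finite set of smooth functions on $D$ such that the difference of any two of them has finitely many critical points. Then there is a smooth function $\theta$ with $z\cdot\nabla\theta\le1$ on $D$ such that, for every $U\in\mathcal U$,
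\begin{equation}\label{flat}
z\cdot\nabla(\theta+U)<0\ \text{ for }r'\le|z|\le r,\qquad\Delta(\theta+U)>-\gamma\ \text{ wherever }\nabla(\theta+U)=0 .
\end{equation}
\end{lem}

\begin{proof}
Put $\theta_0=-\frac\Lambda2|z|^2+\xi\cdot z$ with $|\xi|\le1/(2r)$. For large $\Lambda$, each $\theta_0+U$ has negative definite Hessian and satisfies the first inequality in \eqref{flat}. Its only critical point is its maximum point $y_U$, and $|y_U|<r'$. If $y_U=y_{U'}$ with $U\ne U'$, then this point is critical for $U-U'$ and $\xi=\Lambda y_U-\nabla U(y_U)$. This happens for only finitely many $\xi$, so we may fix $\xi$ such that the points $y_U$ are distinct.

Let $T_U=(\theta_0+U)(y_U)-(\theta_0+U)\ge0$. For small $\delta>0$, choose a smooth function $\zeta$ on $[0,\infty)$ that vanishes on $[\delta,\infty)$ and satisfies $0\le\zeta'\le1-\delta=\zeta'(0)$. Set
\[
\theta=\theta_0+\sum_{U\in\mathcal U}\zeta(T_U).
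\]
As $\delta\to0$, the support of $\zeta(T_U)$ shrinks to $y_U$ and its gradient tends to zero uniformly. So for small $\delta$ we have $z\cdot\nabla\theta\le1$, the first inequality in \eqref{flat} persists, and $\theta+U$ has no critical point in the support of $\zeta(T_{U'})$ for $U'\ne U$. Elsewhere $\nabla(\theta+U)=(1-\zeta'(T_U))\nabla(\theta_0+U)$. Thus $y_U$ is the only critical point of $\theta+U$, and $\Delta(\theta+U)(y_U)=\delta\,\Delta(\theta_0+U)(y_U)>-\gamma$ for small $\delta$.
\end{proof}

For $j\ge2$ let $\mathcal U_j$ be the finite set of functions
\[
U=\frac A2+8\pi\sum_{i=1}^{m-1}G(\cdot,y_i),\qquad y_i\in Z\cup\{p_{j+1},\dots,p_N\},
\]
where repetitions are allowed. The difference of two distinct members is harmonic off a finite set and has a pole. It is therefore nonconstant near $D_j$ and has finitely many critical points in $D_j$. By the definition of $Q$, $\Delta U=8\pi m-2K-Q$ on $D_j$.

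We choose the data for $j=2,\dots,N$ in this order. Take $r_j\le r_*$ so small that $Q>0$ on $D_j$ and that $D_j$ lies within distance $\delta_i$ of $p_j$ for $2\le i<j$, where the numbers $\delta_i$ come from the earlier stages. Fix $\psi_j$, and take $r_j'$ with $\{|z|\le r_j'\}\subset\operatorname{int}P_j$. Let $\theta_j$ be given on $D_j$ by Lemma \ref{lem:flat} with $\mathcal U=\mathcal U_j$, $r'=r_j'$ and $\gamma=\min_{D_j}Q$, and extend it smoothly. By compactness there is $\delta_j>0$ with the following property. If $\tilde U$ arises from $U\in\mathcal U_j$ by moving each $y_i$ a distance at most $\delta_j$, then $z\cdot\nabla(\theta_j+\tilde U)<0$ for $r_j'\le|z|\le r_j$, and at every critical point of $\theta_j+\tilde U$ in $D_j$ we have
\begin{equation}\label{pos}
\Delta\theta_j+8\pi m-2K=\Delta(\theta_j+U)+Q>0 .
\end{equation}
Finally, choose $\mathcal Z$ within distance $\min_j\delta_j$ of $Z$, and fix $t$ so large that Lemma \ref{lem:conf} holds.

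Let $x$ be a critical point of $F_m$, and let $j$ be the smallest index such that $\Omega_j$ contains an entry of $x$. We claim that $\nu_{8\pi m}[h_0]>0$ at every entry in $\Omega_j$. For entries in $\mathcal Z$ this is Lemma \ref{lem:conf}(c). Suppose that $j\ge2$ and $x_1\in D_j$. The other entries then lie in $\mathcal Z\cup D_{j+1}\cup\dots\cup D_N$. So $x_1$ is a critical point of $-t\psi_j(s_j)+\theta_j+\tilde U$, with $\tilde U$ as above. This function has negative radial derivative for $r'_j\le|z|\le r_j$, so $x_1\in\operatorname{int}P_j$. There $\psi_j(s_j)$ is constant, and the claim follows from \eqref{pos}.

The critical set of $F_m$ is compact. Indeed, the entries stay in a compact subset of $\Omega\setminus\{p\}$. If exactly $k'\ge2$ of them converged to one point, differentiating in these entries along the radial field centered at that point would give $0=-2k'(k'-1)+o(1)$. Now write
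\[
\ell_m=\sum_{j=1}^Ne^{-j\lambda}\,\ell^{(j)},
\]
where $\ell^{(j)}$ collects the terms with $x_i\in\Omega_j$ and does not depend on $\lambda$. By compactness and the claim, the functions $\ell^{(j)}$ are bounded on the critical set, and at each critical point the first nonzero one is bounded below by a fixed positive constant. For large $\lambda$ we conclude that $\ell_m>0$ at every critical point of $F_m$. By Theorem \ref{thm:obs}, equation \eqref{KW} has no solution for $h=h_\eps\in\mathcal H(\Omega)$ with $\eps$ small. \qed

\begin{thebibliography}{99}

\bibitem{AB} M. Ahmedou, M. Ben Ayed, Morse inequalities at infinity for a resonant mean field equation, Commun. Contemp. Math. 25 (2023).

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CL02} C.-C. Chen, C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002), 728--771.

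\bibitem{CL03} C.-C. Chen, C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{ChenLi} W. Chen, C. Li, A necessary and sufficient condition for the Nirenberg problem, Comm. Pure Appl. Math. 48 (1995), 657--667.

\bibitem{CKL} Z. Chen, T.-J. Kuo, C.-S. Lin, Non-existence of solutions for a mean field equation on flat tori at critical parameter $16\pi$, arXiv:1610.01787.

\bibitem{DL} F. De Marchis, R. L\'opez-Soriano, Existence and non existence results for the singular Nirenberg problem, arXiv:1507.08090.

\bibitem{DLR} F. De Marchis, R. L\'opez-Soriano, D. Ruiz, Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials, J. Math. Pures Appl. 115 (2018), 237--267; arXiv:1612.02080.

\bibitem{DJLW} W. Ding, J. Jost, J. Li, G. Wang, The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, Asian J. Math. 1 (1997), 230--248.

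\bibitem{Dj} Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, Commun. Contemp. Math. 10 (2008), 205--220.

\bibitem{KW} J. L. Kazdan, F. W. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974), 14--47.

\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{LW} C.-S. Lin, C.-L. Wang, Elliptic functions, Green functions and the mean field equations on tori, Ann. of Math. 172 (2010), 911--954.

\bibitem{MM} A. Malchiodi, M. Mayer, Prescribing Morse scalar curvatures: pinching and Morse theory, arXiv:1909.03190.

\bibitem{NT} M. Nolasco, G. Tarantello, On a sharp Sobolev-type inequality on two-dimensional compact manifolds, Arch. Ration. Mech. Anal. 145 (1998), 161--195.

\bibitem{Ok} K. Okikiolu, A negative mass theorem for surfaces of positive genus, Comm. Math. Phys. 290 (2009), 1025--1031.

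\bibitem{SZ} L. Sun, J. Zhu, Existence of Kazdan-Warner equation with sign-changing prescribed function, arXiv:2012.12840.

\end{thebibliography}

\end{document}
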